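# A short proof of the criterion for local tabularity of products of modal logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapirovsky and Sliusarev characterized the locally tabular products of modal logics in three ways: by bounded clusters, by reducible paths, and by finiteness of the one-variable fragment. We prove their theorem, in its full polymodal form, directly from the definitions. For sufficiency we rotate the clusters of one factor. This is an automorphism of finite order for the modalities of the other factor, so it preserves local finiteness. For necessity we use one explicit sequence of one-variable formulas.

## 1. The theorem

Let $A$ and $B$ be disjoint finite alphabets. An *$A$-frame* $F$ is a non-empty set with binary relations $R_a$, $a\in A$. For $Z\subseteq F$, let $\Diamond_aZ$ be the set of points with an $R_a$-successor in $Z$. We write $\|\varphi\|$ for the truth set of a formula in a model, and $\operatorname{Log}\mathcal F$ for the set of formulas valid in a class $\mathcal F$ of frames. A logic is *$k$-finite* if it has only finitely many non-equivalent formulas in $k$ given variables. It is *locally tabular* if it is $k$-finite for every $k$.

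The *product* $F\times G$ of an $A$-frame and a $B$-frame has the following horizontal and vertical steps:

$$(x,y)\,R_a\,(x',y)\ \text{ for } xR_ax',\qquad (x,y)\,R_b\,(x,y')\ \text{ for } yR_by'.$$

The sets $F\times\{y\}$ are its *rows*. Put $\mathcal F\times\mathcal G=\{F\times G: F\in\mathcal F,\ G\in\mathcal G\}$.

In any frame, let $\preccurlyeq$ be the reflexive transitive closure of the union of all its relations. *Clusters* are the classes of mutually reachable points. A *chain* is a sequence $y_0\preccurlyeq\dots\preccurlyeq y_n$ of **distinct points**. It is *strict* if these points lie in distinct clusters. A class of frames

- has *bounded clusters* if the sizes of its clusters have a common finite bound;
- has *bounded height* if the sizes of its strict chains have such a bound;
- is *short* if the sizes of all its chains have such a bound.

A class is short exactly when it has bounded clusters and bounded height. Indeed, any finite list of distinct points of a cluster is a chain, and a chain meeting $h$ clusters contains a strict chain of $h$ points.

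A relation $R$ satisfies $\mathrm{RP}_m$ if every path $w_0Rw_1R\dots Rw_{m+1}$ has a *repetition* ($w_i=w_j$ with $i<j$) or a *shortcut* ($w_iRw_j$ with $j\ge i+2$). On $F\times G$ define

$$(x,y)\rightsquigarrow(x',y')\iff x\preccurlyeq x',\quad y\preccurlyeq y',\quad\text{and}\quad (x=x'\text{ or }y=y').$$

This is the union of the two relations of $F^*\times G^*$, where $F^*=(F,\preccurlyeq)$. We say that $\mathcal F^*\times\mathcal G^*$ has the *reducible path property* if, for some $m$, the relation $\rightsquigarrow$ satisfies $\mathrm{RP}_m$ on every frame in $\mathcal F\times\mathcal G$.

**Theorem** (Shapirovsky and Sliusarev [1, §3.6]). *For non-empty classes $\mathcal F$ of $A$-frames and $\mathcal G$ of $B$-frames, the following are equivalent.*

1. *$\operatorname{Log}(\mathcal F\times\mathcal G)$ is locally tabular.*
2. *$\operatorname{Log}\mathcal F$ and $\operatorname{Log}\mathcal G$ are locally tabular, and $\mathcal F$ or $\mathcal G$ has bounded clusters.*
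3. *$\operatorname{Log}\mathcal F$ and $\operatorname{Log}\mathcal G$ are locally tabular, and $\mathcal F^*\times\mathcal G^*$ has the reducible path property.*
4. *$\operatorname{Log}\mathcal F$ and $\operatorname{Log}\mathcal G$ are locally tabular, and $\operatorname{Log}(\mathcal F\times\mathcal G)$ is 1-finite.*

We prove this in Section 3. Section 4 derives the axiomatic form, also stated in [1].

## 2. Previous work and what is new

Local tabularity was known earlier for the product of a locally tabular logic with a tabular one, as a consequence of [2], and for various products of logics containing $\Box^n\bot$ [3, 4]. The general criterion is due to [1]. Later work treats extensions of products [5] and generalizations of the finite height criterion [6]. I know of no proof of the Theorem other than that in [1].

That proof uses the following results:

- Mal'cev's criterion for local finiteness, in the form of uniformly tunable partitions [7];
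- pretransitivity and finite height of 1-finite logics [7];
- the cluster criterion for local tabularity [7], whose polymodal version is proved in an appendix to [1] using a theorem on subframes [8];
- necessity of the reducible path property for local tabularity [7];
- Segerberg's completeness theorem for $\mathrm{S5}\times\mathrm{S5}$ [9];
- the failure of 1-finiteness for $\mathrm{S5}\times\mathrm{S5}$ [10, Theorem 2.1.11].

It connects these by lemmas on pretransitivity, height and partitions of products, and by several translations of formulas.

**The contribution here is a proof that assumes none of these results.** It consists of three elementary lemmas.

Lemma 1 contains the main new step. A single permutation expresses all vertical steps inside clusters. This replaces the partition machinery, the cluster criterion, and the separate treatment of products with a finite frame.

Lemma 2 computes truth sets directly in the given frames. It needs no passage to clusters or to $\mathrm{S5}\times\mathrm{S5}$, and no relativization. The same formulas give the bound on height, so pretransitivity and finite height are reproved in a few lines.

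Lemma 3 reduces the path condition to the pigeonhole principle.

Several ingredients are classical. Induction on depth goes back to Segerberg [11] and is also used in [7, 1]. It is a standard observation that adjoining an automorphism of finite order preserves local finiteness. The triangle in Lemma 2(a) is a finite form of the order-relation example from cylindric algebra [10]. Detecting height by alternating $p$ and $\neg p$ goes back to Maksimova [12]. The zigzag in Lemma 3 is taken from [1].

## 3. The proof

### Rotating the clusters

**Lemma 1.** *If $\operatorname{Log}\mathcal F$ is locally tabular and $\mathcal G$ is short, then $\operatorname{Log}(\mathcal F\times\mathcal G)$ is locally tabular.*

*Proof.* Suppose that chains in $\mathcal G$ have at most $N$ points. Consider formulas in $p_1,\dots,p_k$. For each non-equivalent pair, choose a model on a frame in $\mathcal F\times\mathcal G$ that distinguishes them. Let $W$ be the disjoint union of these models. It suffices to show that there are only finitely many truth sets $\|\varphi\|$ in $W$.

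Call a family of subsets of $W$ a *horizontal algebra* if it is closed under the Boolean operations and all $\Diamond_a$, $a\in A$. With its horizontal relations alone, $W$ is a disjoint union of rows, each a copy of a frame in $\mathcal F$. It therefore validates the locally tabular logic $\operatorname{Log}\mathcal F$. So any finitely many subsets of $W$ generate a finite horizontal algebra.

**The rotation.** In each summand $F\times G$, arrange every cluster of $G$ in a cycle, in any order. Let $y^+$ be the point following $y$, and put

$$\pi(x,y)=(x,y^+).$$

The permutation $\pi$ maps each row isomorphically onto a row. Hence $Z\mapsto\pi^{-1}Z$ commutes with the Boolean operations and all $\Diamond_a$. (It need not respect the vertical relations or the valuation.) Clusters have at most $N$ points, so $\pi^{N!}$ is the identity. By first closing a finite family under $\pi^{-1}$ and then generating a horizontal algebra, we obtain:

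$(*)$ Every finite family of subsets of $W$ is contained in a finite horizontal algebra closed under $\pi^{-1}$.

**Vertical steps.** The *depth* of $y\in G$ is the largest size of a strict chain starting at $y$. Depth is constant on clusters and drops at any step that leaves a cluster. Let $U_n$ consist of the points $(x,y)\in W$ with $y$ of depth at most $n$. Each $U_n$ is a $\pi$-invariant union of rows. Also $U_0=\varnothing$ and $U_N=W$.

A vertical step from $w\in U_{n+1}$ ends either in $U_n$ or at $\pi^jw$ for some $0\le j<N$. Put $E_{b,j}=\{w: w\,R_b\,\pi^jw\}$. Then, for every $b\in B$ and $Z\subseteq W$,

$$\Diamond_bZ\quad\text{agrees on }U_{n+1}\text{ with}\quad \Diamond_b(Z\cap U_n)\ \cup\ \bigcup_{j<N}\bigl(E_{b,j}\cap\pi^{-j}Z\bigr).\tag{I}$$

**The induction.** We show that the family $T_n$ of all sets $\|\varphi\|\cap U_n$ is finite. For $n=N$ this proves the lemma.

We have $T_0=\{\varnothing\}$. Suppose that $T_n$ is finite. By $(*)$, there is a finite horizontal algebra $\mathcal H$, closed under $\pi^{-1}$, that contains the sets

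$$\|p_i\|,\qquad E_{b,j},\qquad \Diamond_bS\qquad(1\le i\le k,\ \ b\in B,\ \ j<N,\ \ S\in T_n).$$

We claim that every $\|\varphi\|$ agrees on $U_{n+1}$ with a member of $\mathcal H$. Use induction on $\varphi$. Variables and Boolean connectives are immediate. Suppose that $\|\varphi\|$ agrees with $H\in\mathcal H$ on $U_{n+1}$. Since $U_{n+1}$ is a union of rows, $\|\Diamond_a\varphi\|$ agrees there with $\Diamond_aH$. By (I) and the $\pi$-invariance of $U_{n+1}$, the set $\|\Diamond_b\varphi\|$ agrees there with

$$\Diamond_b\bigl(\|\varphi\|\cap U_n\bigr)\ \cup\ \bigcup_{j<N}\bigl(E_{b,j}\cap\pi^{-j}H\bigr),$$

which belongs to $\mathcal H$. This proves the claim, so $|T_{n+1}|\le|\mathcal H|$. ∎

### Counting with one variable

For a subset $D$ of the alphabet, write $\Diamond_D\varphi=\bigvee_{d\in D}\Diamond_d\varphi$ and $\Diamond_D^{\le m}\varphi=\bigvee_{i=0}^m\Diamond_D^i\varphi$.

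**Lemma 2.**

(a) *If $\operatorname{Log}(\mathcal F\times\mathcal G)$ is 1-finite, then $\mathcal F$ or $\mathcal G$ is short.*

(b) *If $\operatorname{Log}\mathcal G$ is 1-finite, then $\mathcal G$ has bounded height.*

*Proof.* Consider any class of frames with a 1-finite logic. The increasing sequence $\Diamond_D^{\le m}p$ stabilizes up to equivalence, so $\Diamond_D^{m+1}p\to\Diamond_D^{\le m}p$ is valid for some $m$. Taking $p$ to be a singleton shows that every path of $m+1$ $D$-steps can be replaced by a shorter one with the same endpoints. Thus $\Diamond_D^*:=\Diamond_D^{\le m}$ expresses reachability by $D$-steps throughout the class.

Given subsets $D,D'$ of the alphabet, define

$$\sigma_0=p,\qquad \sigma_{s+1}=p\wedge\Diamond_D^*\bigl(\neg p\wedge\Diamond_{D'}^*\sigma_s\bigr).$$

Suppose that a frame in the class has subsets $P_0\subsetneq\dots\subsetneq P_n$ with

$$P_n\cap\Diamond_D^*\bigl((\Diamond_{D'}^*P_t)\setminus P_n\bigr)=P_{t-1}\qquad(1\le t\le n).\tag{II}$$

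Under the valuation $\|p\|=P_n$ we get $\|\sigma_s\|=P_{n-s}$, so $\sigma_0,\dots,\sigma_n$ are pairwise non-equivalent. By 1-finiteness, such sets cannot exist for every $n$. We construct them for every $n$ if the conclusion of (a) or (b) fails.

(a) Suppose that neither class is short. Choose chains $x_0,\dots,x_n$ in some $F\in\mathcal F$ and $y_0,\dots,y_n$ in some $G\in\mathcal G$. Take $D=A$, $D'=B$, and the triangles

$$P_t=\{(x_i,y_j): 0\le i\le j\le t\}.$$

We check that a point $(x_i,y_j)\in P_n$ belongs to the left side of (II) exactly when $j<t$.

If $j<t$, move horizontally to $(x_t,y_j)\notin P_n$ and then vertically to $(x_t,y_t)\in P_t$.

Conversely, suppose that we can move horizontally to some $(x,y_j)\notin P_n$ and then vertically into $P_t$. The vertical move forces $x=x_l$ with $l\le t$. Since $(x_l,y_j)\notin P_n$, we have $j<l\le t$.

(b) Suppose that $\mathcal G$ has unbounded height. Choose a strict chain $y_0,\dots,y_{2n}$ in one of its frames. Take $D=D'=B$, and let $P_t$ be the union of the clusters of $y_0,y_2,\dots,y_{2t}$. Let $u$ lie in the cluster of $y_{2j}$.

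If $j<t$, then $u\preccurlyeq y_{2t-1}\preccurlyeq y_{2t}$ and $y_{2t-1}\notin P_n$. So $u$ belongs to the left side of (II).

If $j\ge t$ and $u\preccurlyeq v\preccurlyeq w\in P_t$, then $w\preccurlyeq y_{2t}\preccurlyeq u$. Hence $v$ lies in the cluster of $u$, and therefore in $P_n$. So $u$ does not belong to the left side of (II). ∎

### Paths

**Lemma 3.** *$\mathcal F^*\times\mathcal G^*$ has the reducible path property if and only if $\mathcal F$ or $\mathcal G$ is short.*

*Proof.* Along a $\rightsquigarrow$-path, both coordinates are non-decreasing for $\preccurlyeq$. So, for $i<j$, we have $w_i\rightsquigarrow w_j$ exactly when $w_i$ and $w_j$ share a coordinate.

Suppose that chains in $\mathcal G$ have at most $N$ points. On any path $w_0,\dots,w_{2N}$, two of the $N+1$ points $w_0,w_2,\dots,w_{2N}$ have the same second coordinate. This gives a shortcut, so $\mathrm{RP}_{2N-1}$ holds. The case of $\mathcal F$ is symmetric.

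If neither class is short, take arbitrarily long chains $(x_i)$ and $(y_i)$ in the two classes. The zigzag

$$(x_0,y_0)\rightsquigarrow(x_1,y_0)\rightsquigarrow(x_1,y_1)\rightsquigarrow(x_2,y_1)\rightsquigarrow\cdots$$

has no repetitions, and its non-consecutive points differ in both coordinates. Thus every $\mathrm{RP}_m$ fails. ∎

### Proof of the Theorem

$(1)\Rightarrow(4)$. With its horizontal relations alone, $F\times G$ is a non-empty disjoint union of copies of $F$. Since $\mathcal G$ is non-empty, two $A$-formulas are equivalent in $\operatorname{Log}(\mathcal F\times\mathcal G)$ exactly when they are equivalent in $\operatorname{Log}\mathcal F$. So $\operatorname{Log}\mathcal F$ is locally tabular, and likewise $\operatorname{Log}\mathcal G$. Local tabularity includes 1-finiteness.

$(4)\Rightarrow(3)$. One class is short by Lemma 2(a). Apply Lemma 3.

$(3)\Rightarrow(2)$. One class is short by Lemma 3, so it has bounded clusters.

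$(2)\Rightarrow(1)$. By symmetry, assume that $\mathcal G$ has bounded clusters. It has bounded height by Lemma 2(b), so it is short. Apply Lemma 1. ∎

## 4. The axiomatic form

It remains to express conditions (2) and (3) by formulas.

As in [1], let $\mathrm{bc}_n(\Diamond)$ be any unimodal formula that is valid in a preorder of finite height exactly when all its clusters have at most $n$ points. One choice is

$$\neg\Bigl(\alpha_0\wedge\Box\bigwedge_{i,j\le n}(\alpha_i\to\Diamond\alpha_j)\Bigr),\qquad\text{where }\ \alpha_i=p_i\wedge\bigwedge_{j\le n,\ j\ne i}\neg p_j.$$

Distinct points $y_0,\dots,y_n$ of one cluster refute it under $\|p_i\|=\{y_i\}$. Conversely, suppose that it fails at $y$, and choose an $\alpha_0$-point $z\succcurlyeq y$ of least depth. For each $j\le n$ there are $z\preccurlyeq u_j\preccurlyeq z_j$ with $u_j\models\alpha_j$ and $z_j\models\alpha_0$. By minimality, $z_j$ lies in the cluster of $z$. Hence so do the $n+1$ distinct points $u_j$.

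Also as in [1], let $\mathrm{rp}_m(\Diamond)$ be

$$p_0\wedge\Diamond\bigl(p_1\wedge\Diamond(\dots\wedge\Diamond p_{m+1})\bigr)\ \to\bigvee_{i<j\le m+1}\Diamond^i(p_i\wedge p_j)\ \vee\bigvee_{i<j\le m}\Diamond^i(p_i\wedge\Diamond p_{j+1}).$$

This formula is valid exactly when $\mathrm{RP}_m$ holds. A repetition or shortcut in a path witnessing the antecedent makes one of the disjuncts true. A path $w_0,\dots,w_{m+1}$ with neither refutes the formula under $\|p_i\|=\{w_i\}$.

Let $L_1$ and $L_2$ be consistent Kripke complete logics in the alphabets $A$ and $B$. Let $\mathcal F$ and $\mathcal G$ be the classes of all their frames. These classes are non-empty and have logics $L_1$ and $L_2$. By definition, $L_1\times L_2=\operatorname{Log}(\mathcal F\times\mathcal G)$.

When $L_1$ is locally tabular, put $\Diamond_A^*=\Diamond_A^{\le r}$ for the least $r$ such that $\Diamond_A^{r+1}p\to\Diamond_A^{\le r}p$ belongs to $L_1$. As shown at the start of the proof of Lemma 2, $r$ exists and $\Diamond_A^*$ expresses $\preccurlyeq$ on $\mathcal F$. Define $\Diamond_B^*$ from $L_2$ in the same way.

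**Corollary** ([1, §3.6]). *The following are equivalent.*

1. *$L_1\times L_2$ is locally tabular.*
2. *$L_1$ and $L_2$ are locally tabular, and for some $n$ either $\mathrm{bc}_n(\Diamond_A^*)\in L_1$ or $\mathrm{bc}_n(\Diamond_B^*)\in L_2$.*
3. *$L_1$ and $L_2$ are locally tabular, and $\mathrm{rp}_m(\bar\Diamond)\in L_1\times L_2$ for some $m$, where $\bar\Diamond\varphi=\Diamond_A^*\varphi\vee\Diamond_B^*\varphi$.*

*Proof.* Suppose that $L_1$ and $L_2$ are locally tabular. Both classes then have bounded height by Lemma 2(b), so the formulas $\mathrm{bc}_n$ express bounds on their clusters. Moreover, $\bar\Diamond$ is the diamond of the relation $\rightsquigarrow$. The three conditions are therefore conditions (1)–(3) of the Theorem. ∎

## References

1. I. B. Shapirovsky and V. V. Sliusarev, *Locally tabular products of modal logics*, arXiv:2404.01670.
2. D. Gabbay, I. Shapirovsky and V. Shehtman, *Products of modal logics and tensor products of modal algebras*, Journal of Applied Logic 12 (2014).
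3. V. Shehtman, *Squares of modal logics with additional connectives*, Russian Mathematical Surveys 67 (2012).
4. V. Shehtman, *Canonical filtrations and local tabularity*, Advances in Modal Logic 10 (2014).
5. I. B. Shapirovsky and V. V. Sliusarev, *On pre-local tabularity above* $\mathrm{S4}\times\mathrm{S4}$, arXiv:2506.20874.
6. I. B. Shapirovsky, *Generalizations of the finite height criterion for local tabularity*, arXiv:2509.17612.
7. I. Shapirovsky and V. Shehtman, *Local tabularity without transitivity*, Advances in Modal Logic 11 (2016).
8. I. B. Shapirovsky, *Sufficient conditions for local tabularity of a polymodal logic*, Journal of Symbolic Logic (online 2025), arXiv:2212.07213.
9. K. Segerberg, *Two-dimensional modal logic*, Journal of Philosophical Logic 2 (1973).
10. L. Henkin, J. D. Monk and A. Tarski, *Cylindric Algebras, Part I*, North-Holland, 1971.
11. K. Segerberg, *An Essay in Classical Modal Logic*, Uppsala, 1971.
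12. L. Maksimova, *Modal logics of finite slices*, Algebra and Logic 14 (1975).
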